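\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\St}{\mathrm{St}}

\title{Universal classes from the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of Touz\'e's universal classes
$c[d]\in H^{2d}(GL_n,\Gamma^d(\gl_n^{(1)}))$, for every $n>1$ and every field
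of positive characteristic. They are read off from a bar construction made out
of the enveloping algebra of $\gl_n$ and the Steinberg module. No functor
cohomology is involved.
\end{abstract}

\maketitle
\sloppy

Consider a reductive group over a field $\kk$ of characteristic $p>0$, acting
rationally on a finitely generated commutative algebra. The theorems of Nagata
and Haboush say that the invariants form a finitely generated algebra, and
Touz\'e and van der Kallen \cite{TvdK} extended this to the whole cohomology
algebra. Like the proof of Friedlander and Suslin for finite group schemes
\cite{FS}, their proof depends on a supply of ``universal'' classes in the
cohomology of $GL_{n,\kk}$.

Van der Kallen identified the classes which are needed, and built them for
$n=2$ \cite{VdK}. The general case is the following theorem of Touz\'e
\cite[Thm 0.1]{T1}. Our purpose is to give a simpler proof of it.

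\begin{Theorem}\label{thm-main}
For every field $\kk$ of characteristic $p>0$ and every $n>1$, one can find
classes $c[d]\in H^{2d}(GL_{n,\kk},\Gamma^d(\gl_n^{(1)}))$, $d\ge 1$, with the
following properties:
\begin{enumerate}
\item $c[1]\neq 0$.
\item For all $d\ge1$, the inclusion
$\Delta_{(1,\dots,1)}:\Gamma^d(\gl_n^{(1)})\to(\gl_n^{(1)})^{\otimes d}$
satisfies $\Delta_{(1,\dots,1)\,*}c[d]=c[1]^{\cup d}$.
\end{enumerate}
\end{Theorem}

The proof also gives the finer relations
$\Delta_{d,e\,*}c[d+e]=c[d]\cup c[e]$, which were obtained in
\cite[Part I]{TvdK} by a further study of the complexes of \cite{T1}. It uses
nothing from \cite{FS}, so the known consequence below gets a new proof too.

\begin{Corollary}[{\cite[Thm 1.2]{FS}}]\label{cor-FS}
For all $n>1$ and $r\ge 1$, some class
$e_r\in H^{2p^{r-1}}(GL_{n,\kk},\gl_n^{(r)})$ has a nonzero restriction to the
first Frobenius kernel of $GL_{n,\kk}$.
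\end{Corollary}

We know of two earlier proofs of theorem \ref{thm-main}. Both translate it into
the cohomology of strict polynomial bifunctors \cite{FF}, and both rest on
Troesch's $p$-coresolutions of twisted symmetric powers \cite{Troesch}. The
first one \cite{T1} then develops twist compatible coresolutions and a
comparison of tensor products of $p$-complexes. The second one \cite{T2}, see
also \cite{VdKLect}, proves the collapse of the twisting spectral sequence. It
uses a formality theorem, an adjunction due to Cha{\l}upnik, and the injectivity
of the Frobenius twist on extension groups.

All of this is replaced here by two textbook facts: the enveloping algebra $U$
of $\gl_n$ is free over its $p$-centre, and the Steinberg module $\St$ is simple
and projective over the restricted enveloping algebra. Put $V=\gl_n^{(1)}$. In
section \ref{sec-reduction} we observe that property (2) holds for the classes
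defined by any zigzag of comultiplicative chain maps
$$\kk\xleftarrow{\ \sim\ }P\xrightarrow{\ \theta\ }K\xleftarrow{\ \sim\ }
\bigoplus_{d\ge0}\Gamma^d(V)[2d]\;.$$
Section \ref{sec-bar} recalls bar constructions; our complex $K$ is the bar
construction of the exterior algebra $\Lambda(V)$. In section
\ref{sec-resolution} we take for $P$ the bar construction of the Koszul complex
$U\otimes\Lambda(V)$ of the $p$-centre, with coefficients in $\St^\vee$ and
$\St$. The two facts imply that $P$ is a resolution of $\kk$. In section
\ref{sec-proof} we define $\theta$ by the formula
$$\theta(f[a_1\lambda_1|\dots|a_m\lambda_m]w)
=f(a_1\cdots a_mw)\,[\lambda_1|\dots|\lambda_m]\;,$$
and we check property (1) by a computation in degree two.

The ingredients have a history. The degree two classes which the $p$-centre
defines on the Frobenius kernel go back to Hochschild \cite{Hochschild}. They
are analogues of the cohomology operators of Gulliksen and Eisenbud
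\cite{Gulliksen,Eisenbud}, and Bezrukavnikov and Ginzburg \cite{BG} use the
Koszul complex to construct such operators for noncommutative algebras. The
complex $K$ is classical, and it also plays a role in \cite[Section 3.3]{T1}.
The Steinberg module is a familiar tool for undoing a Frobenius twist
\cite[II.10]{Jantzen}, \cite{GK}. Closest in spirit is Petrov's decomposition of
the de Rham complex of the classifying stack of a reductive group \cite{Petrov}.
It combines a Frobenius splitting of the stack with a decomposition after
Frobenius pullback, due for schemes to Bhatt and to Vologodsky. Our use of $\St$
and of the Koszul complex parallels these two steps, although we need none of
the results of \cite{Petrov}. What we add is the resolution $P$ and the map
$\theta$, which produce classes on $GL_{n,\kk}$ itself.

\tableofcontents

\section{Reduction to a zigzag of complexes}\label{sec-reduction}

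Throughout, $G=GL_{n,\kk}$, all $G$-modules are rational, and unadorned tensor
products are over $\kk$. Differentials lower the degree by one, and tensor
products of complexes carry the usual sign. We write $M[i]$ for the module $M$
placed in degree $i$.

Let $\mathbf{D}$ be the derived category of $G$-modules, so that
$H^i(G,M)=\Hom_{\mathbf{D}}(\kk,M[i])$. The tensor product preserves quasi
isomorphisms, hence it passes to $\mathbf{D}$. The cup product of two classes
$a:\kk\to M[i]$ and $b:\kk\to N[j]$ of even degrees is
$$a\otimes b\;:\;\kk=\kk\otimes\kk\to M[i]\otimes N[j]=(M\otimes N)[i+j]\;.$$

\begin{Definition}
A \emph{diagonal} on a complex $C$ of $G$-modules is an equivariant chain map
$\Delta:C\to C\otimes C$. A map $\varphi$ between complexes with diagonals is
\emph{comultiplicative} if it is an equivariant chain map and
$\Delta\circ\varphi=(\varphi\otimes\varphi)\circ\Delta$.
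\end{Definition}

The complex $\kk$ has the diagonal $1\mapsto1\otimes1$. If $V$ is a finite
dimensional $G$-module, $\Gamma^d(V)\subset V^{\otimes d}$ denotes the module of
symmetric tensors. The inclusions
$\Delta_{d,e}:\Gamma^{d+e}(V)\to\Gamma^d(V)\otimes\Gamma^e(V)$ define a diagonal
on the complex with zero differential
$$\Gamma(V):=\bigoplus_{d\ge0}\Gamma^d(V)[2d]\;.$$

\begin{Lemma}\label{lm-zigzag}
Let
$\kk\xleftarrow{\epsilon}P\xrightarrow{\theta}K\xleftarrow{\iota}\Gamma(V)$
be comultiplicative maps, with $\epsilon$ and $\iota$ quasi isomorphisms. Let
$c[d]\in H^{2d}(G,\Gamma^d(V))$ be the composite in $\mathbf{D}$ of
$c:=\iota^{-1}\theta\,\epsilon^{-1}$ with the projection onto
$\Gamma^d(V)[2d]$. Then for all $d,e\ge1$:
$$\Delta_{d,e\,*}c[d+e]=c[d]\cup c[e]\;,\qquad
\Delta_{(1,\dots,1)\,*}c[d]=c[1]^{\cup d}\;.$$
\end{Lemma}
\begin{proof}
The commutative diagram
$$\xymatrix{
\kk\ar@{=}[d]&P\ar[l]_-{\epsilon}\ar[r]^-{\theta}\ar[d]^{\Delta}
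&K\ar[d]^{\Delta}&\Gamma(V)\ar[l]_-{\iota}\ar[d]^{\Delta}\\
\kk\otimes\kk&P\otimes P\ar[l]_-{\epsilon\otimes\epsilon}
\ar[r]^-{\theta\otimes\theta}
&K\otimes K&\Gamma(V)\otimes\Gamma(V)\ar[l]_-{\iota\otimes\iota}
}$$
shows that $\Delta\circ c=c\otimes c$. Projecting onto
$\Gamma^d(V)[2d]\otimes\Gamma^e(V)[2e]$ gives the first relation. The second one
follows by induction, since the inclusion of $\Gamma^{d+1}(V)$ into
$V^{\otimes(d+1)}$ equals $(\Delta_{(1,\dots,1)}\otimes\Id)\circ\Delta_{d,1}$.
\end{proof}

\section{Bar constructions}\label{sec-bar}

Our complexes with diagonals will be bar constructions. The content of this
section is classical \cite[Chap. X]{ML}, \cite{Priddy}. We give the formulas
and the short arguments which we need.

\subsection{The bar construction and its diagonal}

Let $A$ be a nonnegatively graded differential algebra, on which $G$ acts
rationally by automorphisms, and put $\overline{A}=A/\kk1$. Let $W$ be a finite
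dimensional $G$-module which is also a left $H_0(A)$-module, the action map
being equivariant. We let $A$ act on $W$ through $A\to H_0(A)$, so boundaries
and elements of positive degree act by zero. The dual $W^\vee$ is a right
module, with $(fa)(w)=f(aw)$.

The normalized bar construction is the complex of $G$-modules
$$B(A,W):=\bigoplus_{m\ge0}W^\vee\otimes\overline{A}^{\otimes m}\otimes W\;,$$
where $G$ acts on all the factors. We denote a tensor by $f[a_1|\dots|a_m]w$,
and we call $m$ its length. For homogeneous $a_j$, put
$s_i=i+\deg a_1+\dots+\deg a_i$. The tensor has degree $s_m$, and its
differential is
\begin{equation}\label{eq-bar}
\begin{aligned}
\partial(f[a_1|\dots|a_m]w)={}&
-\sum_{i=1}^m(-1)^{s_{i-1}}f[a_1|\dots|\partial a_i|\dots|a_m]w\\
&+fa_1[a_2|\dots|a_m]w\\
&+\sum_{i=1}^{m-1}(-1)^{s_i}f[a_1|\dots|a_ia_{i+1}|\dots|a_m]w\\
&+(-1)^{s_m}f[a_1|\dots|a_{m-1}]a_mw\;.
\end{aligned}
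\end{equation}
If $A$ is concentrated in degree $0$, this is the standard complex which
computes $\Tor_*^A(W^\vee,W)$.

Let $\epsilon:B(A,W)\to\kk$ send $f[\,]w$ to $f(w)$, and the tensors of positive
length to zero. With dual bases $(w_j)$ of $W$ and $(f_j)$ of $W^\vee$, we set
$$\Delta(f[a_1|\dots|a_m]w):=\sum_{i=0}^m\sum_j
f[a_1|\dots|a_i]w_j\otimes f_j[a_{i+1}|\dots|a_m]w\;.$$

\begin{Lemma}\label{lm-diagonal}
The map $\Delta$ is a diagonal on $B(A,W)$, and $\epsilon$ is comultiplicative.
\end{Lemma}
\begin{proof}
The element $\sum_jw_j\otimes f_j$ corresponds to $\Id_W$. So it is invariant,
whence the equivariance of $\Delta$, and it satisfies
$\sum_jaw_j\otimes f_j=\sum_jw_j\otimes f_ja$. On expanding $\partial\Delta$ we
find the terms of $\Delta\partial$, and in addition, for each $1\le i\le m$:
\begin{align*}
&(-1)^{s_i}\sum_jf[a_1|\dots|a_{i-1}]a_iw_j\otimes f_j[a_{i+1}|\dots|a_m]w\\
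+{}&(-1)^{s_{i-1}}\sum_jf[a_1|\dots|a_{i-1}]w_j\otimes
f_ja_i[a_{i+1}|\dots|a_m]w\;.
\end{align*}
Both sums vanish if $\deg a_i>0$. If $\deg a_i=0$, they are equal and their
signs are opposite. Thus $\Delta$ is a chain map. Finally, $\epsilon$ is
equivariant, it is a chain map since $(fa)(w)=f(aw)$, and it is comultiplicative
since $\sum_jf(w_j)f_j(w)=f(w)$.
\end{proof}

\subsection{The case of an exterior algebra}

Let $V$ be a finite dimensional $G$-module. We give $\Lambda(V)$ the zero
differential, with $V$ in degree $1$, and we put $K:=B(\Lambda(V),\kk)$. The
\emph{weight} of $[\lambda_1|\dots|\lambda_m]$ is $\sum\deg\lambda_i$. The
differential preserves it, so $K$ is the direct sum of its subcomplexes
$K^{(d)}$ of weight $d$. Since $[1]=0$, the tensors of $K^{(d)}$ have length at
most $d$. Those of length $d$ form a copy of $V^{\otimes d}$, in degree $2d$. In
particular $K^{(1)}=V[2]$.

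\begin{Lemma}\label{lm-exterior}
The inclusions $\Gamma^d(V)\subset V^{\otimes d}\subset K^{(d)}$ define a
comultiplicative quasi isomorphism $\iota:\Gamma(V)\to K$.
\end{Lemma}
\begin{proof}
The homology of $K$ in length $m$ is $\Tor_m^{\Lambda(V)}(\kk,\kk)$, graded by
weight. If $V=\kk v$ is a line, $\kk$ has the free resolution
$\cdots\xrightarrow{v}\Lambda(V)\xrightarrow{v}\Lambda(V)$, whose $m$-th term is
generated in weight $m$. A tensor product of such resolutions gives a resolution
with the same property for any $V$. So the homology of $K^{(d)}$ is concentrated
in length $d$, where it is the kernel of
$$[v_1|\dots|v_d]\mapsto
\sum_{i=1}^{d-1}[v_1|\dots|v_i\wedge v_{i+1}|\dots|v_d]\;.$$
The $d-1$ terms lie in distinct direct summands, and the kernel of
$V^{\otimes2}\to\Lambda^2(V)$ is $\Gamma^2(V)$, also when $p=2$. So the cycles
are the tensors fixed by all the transpositions $(i,i+1)$, that is, the elements
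of $\Gamma^d(V)$. Finally, the component
$V^{\otimes(d+e)}\to V^{\otimes d}\otimes V^{\otimes e}$ of the diagonal of $K$
is the identity, and it restricts to $\Delta_{d,e}$.
\end{proof}

\section{Building an explicit resolution}\label{sec-resolution}

In this section we state the two facts announced in the introduction, and we
deduce from them a resolution of the trivial $G$-module. From now on $\g=\gl_n$
and $V=\g^{(1)}$. Thus $V$ is the base change of $\g$ along the Frobenius map of
$\kk$, and we write $x^{(1)}\in V$ for the image of $x\in\g$. The group $G$ acts
on the enveloping algebra $U=U(\g)$ by the adjoint action. We denote by $x^p$
the $p$-th power of $x$ in $U$, and by $x^{[p]}\in\g$ its $p$-th power as a
matrix.

\subsection{The Koszul complex of the $p$-centre}

The first fact is the description of the $p$-centre
\cite[Section 2]{JantzenLie}.

\begin{Proposition}\label{prop-centre}
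The formula $\xi(x^{(1)})=x^p-x^{[p]}$ defines a linear map from $V$ to the
centre of $U$. It makes $U$ into a free module over the symmetric algebra
$S(V)$.
\end{Proposition}

The map $\xi$ is equivariant, because $G$ acts on $U$ by algebra automorphisms
and conjugation commutes with $x\mapsto x^{[p]}$. The quotient $\uu=U/\xi(V)U$
is the restricted enveloping algebra. Differentiating the action makes every
$G$-module $W$ into a $\uu$-module, and the map $\uu\otimes W\to W$ is
equivariant.

Let $R$ be the algebra $U\otimes\Lambda(V)$, with $U$ in degree $0$ and $V$ in
degree $1$. We write $a\lambda$ for $a\otimes\lambda$. Since $\xi(V)$ is
central, $R$ is a differential graded algebra with
$$\partial a=0\quad(a\in U)\;,\qquad\partial v=\xi(v)\quad(v\in V)\;,$$
and $G$ acts on it by automorphisms.

\begin{Lemma}\label{lm-Koszul}
The projection $R\to H_0(R)=\uu$ is a quasi isomorphism.
\end{Lemma}
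\begin{proof}
The complex $R$ is the image of the Koszul resolution $S(V)\otimes\Lambda(V)$ of
$\kk$ under the functor $U\otimes_{S(V)}-$, which is exact by proposition
\ref{prop-centre}.
\end{proof}

\subsection{The Steinberg module}

Let $\St$ be the simple $G$-module of highest weight $(p-1)(n-1,\dots,1,0)$. It
is defined over $\mathbb{F}_p$, and its restriction to $SL_n$ is the Steinberg
module. Our second fact is the following \cite[II.3.18 and II.10.2]{Jantzen}.

\begin{Proposition}\label{prop-St}
The module $\St$ is absolutely simple and projective over the first Frobenius
kernel of $SL_n$, that is, over the restricted enveloping algebra of
$\mathfrak{sl}_n$.
\end{Proposition}

Both properties are insensitive to extensions of the ground field. The first one
gives $\End_\uu(\St)=\kk$. The second one implies that $\St$ is projective over
$\uu$. Indeed $\g=\mathfrak{sl}_n\oplus\kk h$, where the elementary matrix
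$h=E_{11}$ satisfies $h^{[p]}=h$. So $\Hom_\uu(\St,-)$ is the direct summand of
the exact functor $\Hom_{\mathfrak{sl}_n}(\St,-)$ on $\uu$-modules which is cut
out by the idempotent $1-h^{p-1}$.

\begin{Proposition}\label{prop-resolution}
Let $P:=B(R,\St)$. Then $\epsilon:P\to\kk$ is a quasi isomorphism.
\end{Proposition}
\begin{proof}
Filter $B(R,\St)$ and $B(\uu,\St)$ by length. These filtrations are finite in
each degree. On the graded pieces, $R\to\uu$ induces, up to a shift, the maps
$$\St^\vee\otimes\overline{R}^{\otimes m}\otimes\St\to
\St^\vee\otimes\overline{\uu}^{\otimes m}\otimes\St\;.$$
They are quasi isomorphisms by lemma \ref{lm-Koszul} and the K\"unneth formula.
Hence $H_*(P)=\Tor^\uu_*(\St^\vee,\St)$. This vanishes in positive degrees since
$\St$ is projective. The dual of $H_0(P)=\St^\vee\otimes_\uu\St$ is
$\End_\uu(\St)=\kk$, so the nonzero map $H_0(\epsilon)$ is an isomorphism.
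\end{proof}

\section{Proof of theorem \ref{thm-main}}\label{sec-proof}

We have both ends of the zigzag of lemma \ref{lm-zigzag}. It remains to join
them, and to show that the resulting class $c[1]$ is not zero.

\subsubsection*{Step 1: the map $\theta$}
For $a_i\in U$ and $\lambda_i\in\Lambda(V)$, we set
$$\theta(f[a_1\lambda_1|\dots|a_m\lambda_m]w)
:=f(a_1\cdots a_mw)\,[\lambda_1|\dots|\lambda_m]\;.$$
The right hand side is multilinear, and it vanishes if $a_i=\lambda_i=1$ for
some $i$. So this defines a map $\theta:P\to K$, which is equivariant and
preserves the degree.

\begin{Lemma}\label{lm-theta}
The map $\theta$ is comultiplicative.
\end{Lemma}
\begin{proof}
We compare formula \eqref{eq-bar} in $P$ and in $K$, line by line. The signs
agree since $\deg(a_i\lambda_i)=\deg\lambda_i$. The first line is zero in $K$.
In $P$ it is killed by $\theta$, because $\partial(a_i\lambda_i)$ lies in
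$\xi(V)U\otimes\Lambda(V)$ and $\xi(V)$ acts by zero on $\St$. The third lines
correspond under $\theta$, because
$(a_i\lambda_i)(a_{i+1}\lambda_{i+1})=(a_ia_{i+1})(\lambda_i\lambda_{i+1})$. So
do the second and the fourth lines, because $a\lambda$ acts on $\St$ as $a$
times the scalar by which $\lambda$ acts on $\kk$. Thus $\theta$ is a chain map.
It commutes with the diagonals since
$$\sum_jf(a_1\cdots a_iw_j)\,f_j(a_{i+1}\cdots a_mw)=f(a_1\cdots a_mw)$$
for all $0\le i\le m$.
\end{proof}

\subsubsection*{Step 2: the classes $c[d]$ and their relations}
By lemmas \ref{lm-diagonal}, \ref{lm-exterior} and \ref{lm-theta} and
proposition \ref{prop-resolution}, we may apply lemma \ref{lm-zigzag} to
$$\kk\xleftarrow{\ \epsilon\ }B(R,\St)\xrightarrow{\ \theta\ }
B(\Lambda(V),\kk)\xleftarrow{\ \iota\ }\Gamma(V)\;.$$
We obtain classes $c[d]\in H^{2d}(G,\Gamma^d(V))$ which have property (2).
Moreover $c[1]=z\circ\epsilon^{-1}$, where $z:P\to K^{(1)}=V[2]$ is the weight
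one component of $\theta$.

\subsubsection*{Step 3: the class $c[1]$ is not zero}
Since $n>1$, we may consider the elementary matrix $x=E_{12}$, and
$v=x^{(1)}\ne0$. We have $x^{[p]}=0$, so $\partial v=x^p$ in $R$. Let
$\alpha_p\subset G$ be the first Frobenius kernel of the root subgroup with Lie
algebra $\kk x$. We compute the restriction of $c[1]$ to $\alpha_p$.

The $\alpha_p$-modules are the modules over $T=\kk[t]/(t^p)$, where $t$ acts on
a $G$-module as $x\in\g$ does. Thus $t$ acts by zero on $V$, by $\mathrm{ad}\,x$
on $U$, by $w\mapsto xw$ on $\St$, by $f\mapsto-fx$ on $\St^\vee$, and as a
derivation on tensor products. Let $Q$ be the free resolution of $\kk$
$$\cdots\xrightarrow{\ t\ }T\xrightarrow{t^{p-1}}T\xrightarrow{\ t\ }T\;.$$
The complex $\Hom_T(Q,V)$ has zero differential, so $H^2(\alpha_p,V)=V$. A
$T$-linear chain map $Q\to P$ over $\Id_\kk$ is given by the images $y_i\in P_i$
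of the generators, and the restriction of $c[1]$ is then $z(y_2)\in V$. As $P$
is a resolution, any three elements satisfying
$$\epsilon(y_0)=1\;,\qquad\partial y_1=t\,y_0\;,\qquad
\partial y_2=t^{p-1}y_1$$
extend to such a chain map. Choose $f\in\St^\vee$ and $w\in\St$ with $f(w)=1$,
and put
$$y_0=f[\,]w\;,\qquad y_1=-f[x]w\;,\qquad
y_2=f[v]w-\sum_{i=1}^{p-1}f[x^i|x]x^{p-1-i}w\;.$$
Then $\epsilon(y_0)=1$ and $\partial y_1=f[\,]xw-fx[\,]w=t\,y_0$. The identity
$(Y-X)^{p-1}=\sum_{i=0}^{p-1}X^iY^{p-1-i}$ in $\kk[X,Y]$ gives
$$t^{p-1}y_1=-\sum_{i=0}^{p-1}fx^i[x]x^{p-1-i}w\;.$$
On the other hand, by formula \eqref{eq-bar},
\begin{align*}
\partial y_2={}&-f[x^p]w-\sum_{i=1}^{p-1}fx^i[x]x^{p-1-i}w\\
&+\sum_{i=1}^{p-1}\left(f[x^{i+1}]x^{p-1-i}w-f[x^i]x^{p-i}w\right)\;.
\end{align*}
The last sum telescopes to $f[x^p]w-f[x]x^{p-1}w$, so
$\partial y_2=t^{p-1}y_1$. Finally, $\theta$ sends $f[v]w$ to $[v]$, and the
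other terms of $y_2$ to multiples of $[1|1]=0$. Hence $c[1]$ restricts to
$z(y_2)=v\ne0$. This gives property (1), and theorem \ref{thm-main} is
proved.\qed

\begin{proof}[Proof of corollary \ref{cor-FS}]
The deduction is known, compare \cite[Lemma 6.2]{TvdK}. Let $q=p^{r-1}$, and let
$e_r$ be the image of $c[q]$ under the natural map
$\Gamma^q(V)\to V^{(r-1)}=\g^{(r)}$, which sends $v^{\otimes q}$ to $x^{(r)}$.
By step 3, the restriction of $c[1]$ to $\alpha_p$ is $\beta\otimes v$, where
$\beta$ spans $H^2(\alpha_p,\kk)$. As $\alpha_p$ acts trivially on $V$, property
(2) forces $c[q]$ to restrict to $\beta^q\otimes v^{\otimes q}$. So $e_r$
restricts to $\beta^q\otimes x^{(r)}$, which is not zero because $\beta$ is not
nilpotent \cite[I.4.27]{Jantzen}. The result follows, since $\alpha_p$ lies in
the first Frobenius kernel of $G$.
\end{proof}

\begin{Remark}
Only two features of $GL_n$ were used: a finite dimensional $G$-module which is
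projective over $\uu$ with endomorphism ring $\kk$, and a root vector $x$ with
$x^{[p]}=0$. So the same proof gives classes in $H^{2d}(G,\Gamma^d(\g^{(1)}))$
with properties (1) and (2) for any split connected reductive group $G$, with
Lie algebra $\g$, which is not a torus and has a Steinberg module. The last
condition holds if $p$ is odd, or if $G$ is semisimple and simply connected.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BG} R.~Bezrukavnikov, V.~Ginzburg, On deformations of associative
algebras, Ann. of Math. (2) 166 (2007), 533--548.

\bibitem{Eisenbud} D.~Eisenbud, Homological algebra on a complete intersection,
with an application to group representations, Trans. Amer. Math. Soc. 260
(1980), 35--64.

\bibitem{FF} V.~Franjou, E.~Friedlander, Cohomology of bifunctors, Proc. London
Math. Soc. (3) 97 (2008), 514--544.

\bibitem{FS} E.~Friedlander, A.~Suslin, Cohomology of finite group schemes over
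a field, Invent. Math. 127 (1997), 209--270.

\bibitem{GK} M.~Gros, M.~Kaneda, Contraction par Frobenius et modules de
Steinberg, \texttt{arXiv:1707.00960}.

\bibitem{Gulliksen} T.~Gulliksen, A change of ring theorem with applications to
Poincar\'e series and intersection multiplicity, Math. Scand. 34 (1974),
167--183.

\bibitem{Hochschild} G.~Hochschild, Cohomology of restricted Lie algebras, Amer.
J. Math. 76 (1954), 555--580.

\bibitem{JantzenLie} J.~C.~Jantzen, Representations of Lie algebras in prime
characteristic, in: Representation theories and algebraic geometry (Montreal,
1997), Kluwer, Dordrecht, 1998, 185--235.

\bibitem{Jantzen} J.~C.~Jantzen, Representations of algebraic groups, second
edition, Math. Surveys and Monographs 107, Amer. Math. Soc., Providence, RI,
2003.

\bibitem{ML} S.~Mac~Lane, Homology, Classics in Mathematics, Springer-Verlag,
Berlin, 1995.

\bibitem{Petrov} A.~Petrov, Decomposition of de Rham complex for quasi-F-split
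varieties, \texttt{arXiv:2502.13356}.

\bibitem{Priddy} S.~Priddy, Koszul resolutions, Trans. Amer. Math. Soc. 152
(1970), 39--60.

\bibitem{T1} A.~Touz\'e, Universal classes for algebraic groups, Duke Math. J.
151 (2010), 219--249, \texttt{arXiv:0809.0989}.

\bibitem{T2} A.~Touz\'e, A construction of the universal classes for algebraic
groups with the twisting spectral sequence, Transform. Groups 18 (2013),
539--556, \texttt{arXiv:1106.6183}.

\bibitem{TvdK} A.~Touz\'e, W.~van der Kallen, Bifunctor cohomology and
cohomological finite generation for reductive groups, Duke Math. J. 151 (2010),
251--278, \texttt{arXiv:0809.1014}.

\bibitem{Troesch} A.~Troesch, Une r\'esolution injective des puissances
sym\'etriques tordues, Ann. Inst. Fourier (Grenoble) 55 (2005), 1587--1634.

\bibitem{VdK} W.~van der Kallen, Cohomology with Grosshans graded coefficients,
in: Invariant theory in all characteristics, CRM Proc. Lecture Notes 35, Amer.
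Math. Soc., Providence, RI, 2004, 127--138.

\bibitem{VdKLect} W.~van der Kallen, Lectures on bifunctors and finite
generation of rational cohomology algebras, \texttt{arXiv:1208.3097}.

\end{thebibliography}
\end{document}
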